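\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\title{One test graph for continuous 2-colorings,\\ and the exact size of the bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Dx}{{\bf\Delta}^{0}_{\xi}}
\newcommand{\Sx}{{\bf\Sigma}^{0}_{\xi}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pf}[1]{\noindent\emph{#1.}\ }
\newcommand{\qed}{\hfill{$\square$}\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\maketitle

\noindent\emph{Abstract.} Lecomte characterized the graphs on a zero-dimensional metrizable compact space having no continuous 2-coloring by means of continuum many test graphs. We prove that, for continuous homomorphisms, one countable graph on a zero-dimensional Polish space is enough, and that it works for all $\sigma$-compact spaces. This range is optimal: a zero-dimensional Polish space which is not $\sigma$-compact requires continuum many test graphs. Continuum many are also required if the test graphs must live on compact spaces. More generally, for each finite $k\geq 2$ and each countable ordinal $\xi\geq 1$, we compute the least size of a basis for the analytic graphs with no $\Dx$-measurable $k$-coloring. It is $2^{\aleph_0}$ for compact, Polish and analytic spaces, and $2^{2^{\aleph_0}}$ for metrizable separable spaces. In the case of continuous colorings, we also show that there is no minimal element, and thus no antichain basis.

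\section{Introduction}

Several coloring problems of descriptive set theory are decided by a single test graph. This is the case for countable Borel colorings [K-S-T], and for Borel 2-colorings [C-M-Sc-V]. Countable colorings of a prescribed Borel class are treated in [L-Z] and [G-L-T-Z]. On the other hand, [T-V] excludes such a test for Borel colorings with three or more, but finitely many, colors. This article is about the case of continuous 2-colorings, whose study was started by Lecomte in [L].

We follow the terminology of [L]. A \emph{graph} is a symmetric irreflexive relation. We write $(Y,H)\preceq_c(X,G)$, and say that $(Y,H)$ is \emph{below} $(X,G)$, if there is a continuous map $Y\rightarrow X$ sending edges to edges. We write $\preceq^i_c$ if this map can be taken injective. A \emph{basis} for a class of graphs is a subclass having an element below each element of the class. The abbreviations MS, MC, P and 0D stand for metrizable separable, metrizable compact, Polish and zero-dimensional. The letter $k$ always denotes an integer $k\geq 2$, and $\xi$ a countable ordinal $\xi\geq 1$. The main result of [L] is the following ([L, Theorems 1.4 and 1.5], in the numbering of the arXiv version).

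\begin{thm}\label{lec} (Lecomte) There is a concrete family of continuum many countable graphs on 0DMC spaces which is a $\preceq^i_c$-basis for the class $\mathfrak{K}$ of graphs on a 0DMC space with no continuous 2-coloring. No $\preceq^i_c$-basis for $\mathfrak{K}$ is smaller.\end{thm}

The lower bound comes from $\preceq^i_c$-minimal graphs, and says nothing about $\preceq_c$. The later work [R-L-Z], which allows more colors, is also about $\preceq^i_c$. For $\preceq_c$, the table in [L, Section 15] leaves open the least size of a basis, the existence of minimal elements and that of an antichain basis, for compact, Polish and MS spaces. Moreover, [L, Question 1] asks whether the analytic graphs with no $\Dx$-measurable 2-coloring have a $\preceq_c$-minimum.

Our first result replaces the family of Theorem \ref{lec} with one graph, and applies to more spaces.

\begin{thm}\label{main} There is a concrete countable graph $\mathbb{G}$ on a 0DP space $\mathbb{X}$ such that, for any $\sigma$-compact 0DMS space $X$ and any graph $G$ on $X$, exactly one of the following holds:\smallskip

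\noindent (1) $(X,G)$ has a continuous 2-coloring,\smallskip

\noindent (2) $(\mathbb{X},\mathbb{G})\preceq_c(X,G)$.\end{thm}

The homomorphism in (2) cannot be required to be injective, because of the odd cycles. The next two results show that Theorem \ref{main} is also optimal in two other respects. A \emph{test family} for a space $X$ is a family of graphs on MS spaces, none having a continuous 2-coloring, such that each graph on $X$ with no continuous 2-coloring is above one of them.

\begin{thm}\label{range} Let $X$ be a 0DP space. If $X$ is $\sigma$-compact, then it has a test family of size one. Otherwise, the least size of a test family for $X$ is $2^{\aleph_0}$.\end{thm}

\begin{thm}\label{cpct} For each $k$, there are closed graphs $(\Sigma_r,G_r)$ on 0DMC spaces, indexed by the irrational numbers $r\in(0,1)$, such that\smallskip

\noindent (a) no $(\Sigma_r,G_r)$ has a continuous $k$-coloring,\smallskip

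\noindent (b) any graph on a MC space which is below uncountably many of them has a continuous $k$-coloring.\end{thm}

So $\mathbb{X}$ cannot be compact, and the basis of Theorem \ref{lec} has the least possible size even for $\preceq_c$. If $k=2$, then the graphs $G_r$ are induced by minimal homeomorphisms.

By Theorem \ref{main}, compact examples cannot give a lower bound once the test graphs are allowed to live on Polish spaces. Another construction does this, at all levels of the Borel hierarchy.

\begin{thm}\label{fam} For each $k$ and $\xi$, there are Borel graphs $(Z_g,H_g)$ on 0DMS spaces, indexed by all the maps $g:2^\omega\rightarrow 2$, such that\smallskip

\noindent (a) no $(Z_g,H_g)$ has a $\Dx$-measurable $k$-coloring,\smallskip

\noindent (b) any graph on a MS space which is below uncountably many of them has a $\Dx$-measurable $k$-coloring,\smallskip

\noindent (c) if $g$ is the characteristic function of a singleton, then $Z_g$ is Polish, and even compact if $\xi\geq 2$.\end{thm}

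This answers [L, Question 1] negatively for each $\xi$, with the exact size of the bases. A graph on a MS space is called analytic if it is the trace of an analytic relation on a completion.

\begin{cor}\label{size} Consider the class of analytic graphs with no $\Dx$-measurable $k$-coloring, on spaces of a given type. The least size of a $\preceq_c$-basis for this class is\smallskip

\noindent (a) $2^{\aleph_0}$ for 0DMC spaces, for 0DP spaces, and for 0D analytic spaces,\smallskip

\noindent (b) $2^{2^{\aleph_0}}$ for 0DMS spaces.\smallskip

If $\xi=1$, then the same holds for arbitrary graphs.\end{cor}

For continuous colorings, these lower bounds persist below any given graph.

\begin{thm}\label{nomin} Let $\mathfrak{C}$ be the class of graphs with no continuous $k$-coloring on a 0DMC (resp., 0DP, 0DMS) space, and $(X,G)\in\mathfrak{C}$. Then any $\preceq_c$-basis for the class of elements of $\mathfrak{C}$ below $(X,G)$ has size at least $2^{\aleph_0}$ (resp., $2^{\aleph_0}$, $2^{2^{\aleph_0}}$). In particular, $\mathfrak{C}$ has no $\preceq_c$-minimal element, and no $\preceq_c$-antichain basis.\end{thm}

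Some of the ideas we use come from elsewhere. The shape of our graphs, with disjoint levels whose ends converge to a few fixed vertices, is that of the graph $\mathbb{G}_m$ of [L]. Sturmian subshifts appear in [L, Section 10], and the counting argument that we apply to them is modeled on Waraszkiewicz's theorem that no continuum maps onto all continua [W]. Lemma \ref{prod} is a topological version of an argument of [Gr-Lo] and [B-E-Lo]. The passage from $\xi=1$ to $\xi\geq 2$ is in the spirit of the representations of [Br-Y].

Section 2 contains two general lemmas. In Section 3, we construct a relation on a Polish space which maps into all connected closed relations on compact spaces. In Section 4, we iterate it and prove Theorem \ref{main}. Theorem \ref{cpct} is proved in Section 5, and Theorem \ref{fam} in Sections 6 and 7. The other results are derived in Section 8, and Section 9 lists what remains open.

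\section{Critical points}

\emph{Notation.} A set is \emph{invariant} for a relation if it contains both coordinates, or none, of each pair in the relation. In the \emph{product} of graphs, two tuples are adjacent if they are adjacent in each coordinate. A product is below each of its factors. A point $x$ is \emph{$k$-critical} for $(X,G)$ if there is no invariant clopen neighborhood of $x$ on which $G$ has a continuous $k$-coloring.

\begin{lem}\label{crit} A graph on a MS space with no continuous $k$-coloring has a $k$-critical point.\end{lem}

\pf{Proof} Otherwise, countably many invariant clopen sets $N_n$, each having a continuous $k$-coloring, cover the space. The sets $N_n\setminus\bigcup_{m<n}N_m$ are invariant and clopen, and we can color them separately.\qed

\begin{lem}\label{prod} Let $x$ be $k$-critical for $(X,G)$, and let $(X',G')$ be a graph in which each edge belongs to a clique of size $k$. If $c$ is a continuous $k$-coloring of the product, then $c(x,\cdot)$ is a continuous $k$-coloring of $(X',G')$.\end{lem}

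\pf{Proof} Let $K$ be a clique of size $k$ in $G'$, and $N$ be the clopen set of $y\in X$ such that $c(y,\cdot)$ is not injective on $K$. Let $(y,z)\in G$. If $y\notin N$ and $v\in K$, then $c(z,v)$ avoids the $k-1$ colors $c(y,v')$, $v'\in K\setminus\{v\}$, and so is $c(y,v)$. Thus $N$ is invariant.

For $y\in N$, let $f(y)$ be the least color taken twice by $c(y,\cdot)$ on $K$. Then $c(z,\cdot)$ omits $f(y)$ on $K$, so that $f(z)\neq f(y)$. Hence $f$ is a continuous $k$-coloring on $N$, and $x\notin N$.\qed

\section{A universal connected relation}

We say that a relation $E$ on a space \emph{connects} $a$ to $b$ if each $E$-invariant clopen set containing $a$ contains $b$.

\begin{lem}\label{univ} There are a 0DP space $W$, points ${\bf a},{\bf b}\in W$ and a countable relation $\Lambda$ on $W$ such that\smallskip

\noindent (a) $\Lambda$ connects $\bf a$ to $\bf b$,\smallskip

\noindent (b) if $E$ is a closed reflexive symmetric relation on a MC space $C$, connecting $a$ to $b$, then there is a continuous map $\theta:W\rightarrow C$ with $\theta({\bf a})=a$, $\theta({\bf b})=b$ and $(\theta\times\theta)[\Lambda]\subseteq E$.\end{lem}

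\noindent\emph{Notation.} Let $D$ be the set of finitely supported maps $d:\mathbb{Q}\cap(0,1]\rightarrow\omega$, and $\Vert d\Vert:=\sum_qd(q)$. A \emph{ball} is a set
$$B(d,r):=\{d'\in D\mid\forall q>r~~d'(q)=d(q)\},$$
where $r\in\mathbb{Q}\cap[0,1]$. A ball $B$ determines its radius $|B|:=r$, and has a unique element $d_B$ vanishing on $(0,r]$. The balls of radius $0$ are the singletons, and $D$ is the ball of radius $1$.

Let $T$ be the tree of nonempty finite sequences $\nu=(B_0,\ldots,B_l)$ of balls such that, whenever $j<j'\leq l$, some ball $B\supseteq B_j\cup B_{j'}$ satisfies
$$|B|\leq\min(|B_j|,|B_{j'}|)+2^{-j}.$$
We fix an injection $\nu\mapsto n_\nu$ from $T$ into $\omega$ with $n_\nu>1+\max_j\Vert d_{B_j}\Vert$. If $|B_l|>0$, then $d_\nu$ is obtained from $d_{B_l}$ by giving the value $n_\nu$ at $|B_l|$. Otherwise $d_\nu:=d_{B_l}$. In both cases $d_\nu\in B_l$.

Let $[T]$ be the set of infinite branches of $T$. We give $T\cup[T]$ the \emph{tree topology}: finite sequences are isolated, and the basic neighborhoods of a branch consist of all the extensions of one of its initial segments. The space $W$ is the sum of $T\cup[T]$ and of the discrete space $D$. We put $\Lambda:=\{(\nu,d_\nu)\mid\nu\in T\}$, and let ${\bf a},{\bf b}\in D$ be the zero map and the characteristic function of $\{1\}$.\medskip

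\pf{Proof of Lemma \ref{univ}} (a) Assume that $c:W\rightarrow 2$ is continuous, constant on each pair of $\Lambda$, and $c({\bf a})\neq c({\bf b})$. Call a ball \emph{split} if $c$ is not constant on it. We choose split balls $D=S_{-1}\supseteq S_0\supseteq S_1\supseteq\cdots$ with $|S_j|<\rho_j+2^{-j-1}$, where $\rho_j$ is the infimum of the radii of the split balls contained in $S_{j-1}$. The sequence $(\rho_j)$ is nondecreasing.

Pick $d_j\in S_j$ with $c(d_j)=j\bmod 2$. If $\rho_j>0$, then pick a rational $r_j\geq 0$ with $\rho_j-2^{-j-1}<r_j<\rho_j$. Otherwise put $r_j:=0$. The ball $B_j:=B(d_j,r_j)$ is contained in $S_j$ and is not split. If $j\leq j'$, then $B_{j'}\subseteq S_j$ and
$$|B_{j'}|>\rho_j-2^{-j-1}>|S_j|-2^{-j}.$$
Thus $(B_j)\in[T]$. Its initial segment $\nu=(B_0,\ldots,B_j)$ satisfies $c(\nu)=c(d_\nu)=j\bmod 2$, which contradicts the continuity of $c$ at this branch.\medskip

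\noindent (b) We may assume that $a\neq b$. Consider the MC space of probability measures
$$K:=\{(1-t)\delta_x+t\delta_{x'}\mid(x,x')\in E\wedge t\in[0,1]\}.$$
If $O$ is clopen in $K$, then $\{x\mid\delta_x\in O\}$ is clopen and $E$-invariant. By compactness, $\delta_a$ and $\delta_b$ therefore lie in the same component $K_0$ of $K$. Fix a compatible metric on $K_0$ bounded by $1$.

We use two classical facts about the compact space of subcontinua of $K_0$ (see [I-N, Sections 13 and 14]). First, it carries a \emph{Whitney map}: a continuous function $\mu$, strictly increasing for inclusion, vanishing on singletons, with $\mu(K_0)=1$. Second, if $x$ is a point of a subcontinuum $M$, then there is an \emph{order arc} from $x$ to $M$: an increasing family of subcontinua $(M(r))_{0\leq r\leq\mu(M)}$, going from $\{x\}$ to $M$, with $\mu(M(r))=r$.

Let $\varepsilon_j$ be the supremum of the Hausdorff distances between two subcontinua $M,M'$ contained in a subcontinuum $M''$ with $\mu(M'')\leq\min(\mu(M),\mu(M'))+2^{-j}$. By compactness and strict monotonicity, $\varepsilon_j\rightarrow 0$. Fix $0=l_0<l_1<\cdots$ with $\varepsilon_{l_m}\leq 2^{-m}$. For each nonempty finite sequence of subcontinua, we fix a point $p(M_0,\ldots,M_l)\in M_l$. If $l_m<l\leq l_{m+1}$, then we take it as close as possible to $p(M_0,\ldots,M_{l_m})$.

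By induction on $\Vert d\Vert$, we define a point $x_d$ and an order arc $(M_d(r))_{r\in[0,1]}$ from $x_d$ to $K_0$. For a ball $B$, we write $M(B):=M_{d_B}(|B|)$. Start with $x_{\bf a}:=\delta_a$ and any order arc. If $d\neq{\bf a}$, then let $q$ be the least point of its support, and $d^-$ be $d$ with the value at $q$ replaced by $0$. We choose $x_d\in M_{d^-}(q)$ as follows.\smallskip

\noindent - If $d={\bf b}$, then $x_d:=\delta_b$.\smallskip

\noindent - If $d=d_\nu$ for some $\nu=(B_0,\ldots,B_l)$ with $|B_l|>0$, then $x_d:=p(M(B_0),\ldots,M(B_l))$. Here $\nu$ is unique and $d\neq{\bf b}$, since $d(q)=n_\nu\geq 2$. The $M(B_j)$'s are already defined since $\Vert d_{B_j}\Vert<n_\nu\leq\Vert d\Vert$, and $M(B_l)=M_{d^-}(q)$.\smallskip

\noindent - In the other cases, $x_d$ is arbitrary.\smallskip

\noindent We put $M_d(r):=M_{d^-}(r)$ for $r\geq q$, and use an order arc from $x_d$ to $M_{d^-}(q)$ for $r\leq q$.

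An induction on the size of the support of $d$ gives $M(B(d,r))=M_d(r)$. So $B\mapsto M(B)$ is increasing, and $\mu(M(B))=|B|$. Consequently, if $(B_0,\ldots,B_l)\in T$ and $j<j'\leq l$, then $M(B_j)$ and $M(B_{j'})$ are at distance at most $\varepsilon_j$.

Put $\psi(d):=x_d$ and $\psi(B_0,\ldots,B_l):=p(M(B_0),\ldots,M(B_l))$. Then $\psi(\nu)=\psi(d_\nu)$ for each $\nu\in T$ (if $|B_l|=0$, then $M(B_l)=\{x_{d_\nu}\}$). If $\nu$ has last index $l_m$, then $\psi$ sends all the extensions of $\nu$ in $T$ within $\sum_{i\geq m}2^{-i}$ of $\psi(\nu)$. Thus $\psi$ extends to a continuous map $W\rightarrow K_0$.

The map sending $z\in W$ to the support of $\psi(z)$ is lower semicontinuous, with nonempty closed values in $C$. By Michael's theorem [Mi], any such map from a 0DMS space into a complete metric space has a continuous selection $\theta$. Any two points in the support of an element of $K$ are $E$-related, so that $\theta$ is as required.\qed

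\section{The dichotomy for $\sigma$-compact spaces}

The idea is to substitute copies of $(W,\Lambda)$ for the pairs of $\Lambda$, again and again. Each copy will be sent into one side of the bipartite double cover of the target. We cannot know in advance when the side has to change, so a change is offered at each step.

\subsection{The test graph}

\emph{Notation.} Let $\bullet$ be a new symbol, and $\Lambda^+:=\Lambda\cup\{(\bullet,{\bf a}),({\bf b},\bullet)\}$. The \emph{inner letters} are the elements of $\Lambda^+\times\omega$, and there are two \emph{exit letters} $e_0,e_1$. A \emph{node} (resp., \emph{branch}) is a natural number followed by a finite (resp., infinite) sequence of letters. The \emph{type} $\tau(t)\in 2$ of a node $t$ is the parity of its number of exit letters. A node is \emph{initial} if it has length one or ends with an exit letter.

Let $Y$ be the topological sum of the following 0DP spaces, the last two kinds having the tree topology:\smallskip

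\noindent - a singleton $\{o\}$, and the spaces $\{t\}\times W$ for all the nodes $t$,\smallskip

\noindent - for each initial node $t$, the space $\Omega_t$ of the nodes $tue_\varepsilon$ and of the branches $tu$, where $u$ is a sequence of inner letters,\smallskip

\noindent - the space $\Omega$ of the nodes ending with an exit letter and of the branches with infinitely many exit letters.\smallskip

\noindent A node $te_\varepsilon$ occurs in exactly one $\Omega_{t'}$, where we denote it by $[te_\varepsilon]$, and in $\Omega$, where we denote it by $\langle te_\varepsilon\rangle$.

A \emph{site} is a triple $(y,m,i)\in Y\times\omega\times 2$. Each node $t$ has two sites $s^0_t,s^1_t$, defined inductively.\smallskip

\noindent - If $t=(m)$, then $s^\varepsilon_t:=(o,m,\varepsilon)$.\smallskip

\noindent - If $t'$ is $t$ followed by the inner letter $((\lambda^0,\lambda^1),m)$, then $s^\varepsilon_{t'}:=((t,\lambda^\varepsilon),m,\tau(t))$ if $\lambda^\varepsilon\in W$, and $s^\varepsilon_{t'}:=s^\varepsilon_t$ if $\lambda^\varepsilon=\bullet$.\smallskip

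\noindent - If $t'=te_\varepsilon$, then $s^\varepsilon_{t'}:=s^\varepsilon_t$ and $s^{1-\varepsilon}_{t'}:=([t'],|t|,\tau(t))$.\smallskip

The graph $\mathbb{G}$ is a disjoint union of paths on new vertices, two for each node $t$. If $s^\varepsilon_t=(y,m,i)$, then the path with index $(t,\varepsilon)$ has $2-i$ edges. We say that its first vertex is \emph{placed at} $(y,m)$, and its last vertex at $(\langle te_\varepsilon\rangle,|t|)$.

The space $\mathbb{X}$ consists of $Y$ and of the new vertices, which are isolated. A basic neighborhood of a point of $Y$ consists of one of its neighborhoods $O$ in $Y$ and of the vertices placed in $O\times[N,\infty)$, for some $N\in\omega$. This is a 0DP space. Indeed, let $\Phi$ be the 0DP space obtained by adding to the discrete set of placed vertices a point $\infty$, whose basic neighborhoods are given by the conditions $m\geq N$. Apart from the discrete set of middle vertices, $\mathbb{X}$ is homeomorphic to a closed subset of $Y\times\Phi$.

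\begin{lem}\label{notcol} $(\mathbb{X},\mathbb{G})$ has no continuous 2-coloring.\end{lem}

\pf{Proof} Let $c$ be such a coloring. We compute modulo 2. Say that a site $(y,m,i)$ \emph{has value} $j$ if all the vertices placed at $(y,m)$ have color $j+i$. By continuity, $(y',m,i)$ has value $c(y)+i$ if $y'$ is close enough to $y$ and $m$ is large enough. Call a node \emph{bad} if one of its sites has value $0$ and the other has value $1$. Then $(m)$ is bad for large $m$.

Let $t$ be bad, $s^\varepsilon_t$ having value $j_\varepsilon$, and put $f(z):=c(t,z)+\tau(t)$ for $z\in W$. If $f({\bf a})\neq j_0$, then let $\lambda:=(\bullet,{\bf a})$. Otherwise, if $f({\bf b})\neq j_1$, then let $\lambda:=({\bf b},\bullet)$. In the remaining case $f({\bf a})\neq f({\bf b})$, and Lemma \ref{univ}(a) gives $\lambda\in\Lambda$ on which $f$ is not constant. In all cases, $t$ followed by $(\lambda,m)$ is bad for large $m$.

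Starting from a bad initial node $t$, we thus get a branch $y\in\Omega_t$ whose initial segments extending $t$ are bad. If $t'$ is a long enough initial segment of $y$, then both sites $([t'e_\varepsilon],|t'|,\tau(t'))$ have value $c(y)+\tau(t)$. So one of the initial nodes $t'e_0,t'e_1$ is bad.

Repeating this, we get a branch $y^*\in\Omega$ all of whose initial segments are bad. If $t$ is a long enough initial segment, then the two paths of $t$ end with vertices of color $c(y^*)$. But the path $(t,\varepsilon)$ has $2-i$ edges and starts with the color $j_\varepsilon+i$, so it ends with the color $j_\varepsilon$. This contradicts $j_0\neq j_1$.\qed

\subsection{A rank on pairs of open sets}

We now fix a $\sigma$-compact 0DMS space $X$, a compatible metric, and a graph $G$ on $X$ with no continuous 2-coloring. Any clopen partition of a closed subset of $X$ extends to $X$. Passing to a closed subset, we may therefore assume that the points having a neighbor are dense in $X$.\medskip

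\noindent\emph{Notation.} Let $\tilde X:=X\times 2$, and let $\tilde G$ join $(x,i)$ to $(x',1-i)$ whenever $(x,x')\in G$. A \emph{region} is a set $O\times\{i\}$, where $O$ is open and nonempty. An edge $w=(w_0,w_1)\in G$ \emph{serves} this region if $O$ contains a neighbor of $w_{1-i}$. Each region is served by some edge. Let $\cP_0$ be the set of pairs of regions served by a common edge. It contains the pairs of regions which meet, and those which are joined by an edge of $\tilde G$.

Let $\cP\supseteq\cP_0$ be a symmetric set of pairs of regions, closed under enlarging the regions. If each of $p,q$ is a point of $\tilde X$ or a region, then $p\sim_\cP q$ means that $(A,B)\in\cP$ for all the regions $A$ containing $p$ and $B$ containing $q$. On points, $\sim_\cP$ is closed, reflexive and symmetric. If $A$ is a region, then the set of points $p$ with $A\sim_\cP p$ is closed.

For $i\in 2$, let $\mathcal{S}_i(\cP)$ be the set of pairs $(A,B)$ for which there are a compact set $C\subseteq X\times\{i\}$ and $a,b\in C$ such that $A\sim_\cP a$, $b\sim_\cP B$, and the restriction of $\sim_\cP$ to $C$ connects $a$ to $b$. This set is symmetric and closed under enlarging the regions. For each ordinal $\rho$, we put
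$$\cP^i_\rho:=\cP_0\cup\bigcup_{\rho'<\rho}\mathcal{S}_i(\cP_{\rho'}),\qquad\cP_\rho:=\cP^0_\rho\cup\cP^1_\rho.$$
These sets increase with $\rho$ and reach final values $\cP^i_\infty$, $\cP_\infty$, so that $\mathcal{S}_i(\cP_\infty)\subseteq\cP_\infty$. The regions containing a given point or region are closed under finite intersections. Hence
$$p\sim_{\cP_\rho}q~\Rightarrow~\exists i\in 2~~p\sim_{\cP^i_\rho}q.\eqno{(*)}$$

\begin{lem}\label{sep} If $(A,B)\notin\cP_\infty$, then some $\tilde G$-invariant clopen set contains $A$ and misses $B$.\end{lem}

\pf{Proof} Write $\sim$ for $\sim_{\cP_\infty}$, and $\tilde X=\bigcup_nC_n$, where each $C_n$ is a compact subset of one side $X\times\{i\}$. Starting with $\{A\}$ and $\{B\}$, we construct increasing finite families of regions $\mathcal{A}_n,\mathcal{B}_n$ such that $\mathcal{A}_n\times\mathcal{B}_n$ misses $\cP_\infty$ and $\mathcal{A}_{n+1}\cup\mathcal{B}_{n+1}$ covers $C_n$.

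Let $C^\mathcal{A}$ (resp., $C^\mathcal{B}$) be the compact set of points of $C_n$ which are $\sim$-related to an element of $\mathcal{A}_n$ (resp., $\mathcal{B}_n$). As $\mathcal{S}_i(\cP_\infty)\subseteq\cP_\infty$, each point of $C^\mathcal{A}$ is separated from each point of $C^\mathcal{B}$ by a $\sim$-invariant clopen subset of $C_n$. By compactness, one such set $N$ contains $C^\mathcal{A}$ and misses $C^\mathcal{B}$.

Given $\delta>0$, add to $\mathcal{A}_n$ the open $\delta$-balls of $X\times\{i\}$ centered in $N$, and to $\mathcal{B}_n$ those centered in $C_n\setminus N$. Assume that this creates a pair in $\cP_\infty$ for each $\delta$. Passing to a limit, we get a point of $N$ related to a point of $C_n\setminus N$, or a point of $C^\mathcal{B}$ in $N$, or a point of $C^\mathcal{A}$ outside $N$, which is absurd. So some $\delta$ is suitable, and we keep finitely many balls covering $N$ and $C_n\setminus N$.

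The union of the regions in the $\mathcal{A}_n$'s and that of the regions in the $\mathcal{B}_n$'s are open and cover $\tilde X$. As $\cP_0\subseteq\cP_\infty$, they are disjoint and no edge joins them.\qed

\begin{lem}\label{root} There is $x_0\in X$ such that $(O\times\{0\},O\times\{1\})\in\cP^0_\infty$ for each open neighborhood $O$ of $x_0$.\end{lem}

\pf{Proof} Let $x_0$ be 2-critical. If $N\subseteq\tilde X$ is clopen and $\tilde G$-invariant, then the set of $x$ such that $(x,i)\in N$ for exactly one $i$ is clopen and $G$-invariant, and this $i$ defines a continuous 2-coloring on it. So $N$ cannot separate $(x_0,0)$ from $(x_0,1)$. By Lemma \ref{sep}, our pair is in $\cP_\infty$. Exchanging the two sides of $\tilde X$ exchanges $\cP^0_\infty$ and $\cP^1_\infty$, and reverses the pair. By symmetry, the pair is thus in $\cP^0_\infty$.\qed

\subsection{The homomorphism}

\pf{Proof of Theorem \ref{main}} By Lemma \ref{notcol}, (1) and (2) are incompatible. Assume that (1) fails, and keep the notation above. We construct $\varphi:\mathbb{X}\rightarrow X$ by induction on the nodes. Once $\varphi(y)$ is defined, a site $(y,m,i)$ determines the region $O\times\{i\}$, where $O$ is the open ball with center $\varphi(y)$ and radius $2^{-m}$. Let $A^0_t,A^1_t$ be the regions determined by the sites of $t$. Each node $t$ will be given one of three states, with witnesses:\smallskip

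\noindent - \emph{final}, with an edge $w$ serving $A^0_t$ and $A^1_t$,\smallskip

\noindent - \emph{active}, with a rank $\rho$ such that $(A^0_t,A^1_t)\in\mathcal{S}_{\tau(t)}(\cP_\rho)$,\smallskip

\noindent - \emph{stationary}, with a rank $\rho$ and $x\in X$ such that $A^\varepsilon_t\sim_{\cP^{1-\tau(t)}_\rho}(x,\tau(t))$ for both $\varepsilon\in 2$.\smallskip

\noindent Note that if $(A^0_t,A^1_t)\in\cP^{\tau(t)}_\rho$, then $t$ can be declared final, or active with a rank less than $\rho$. We put $\varphi(o):=x_0$. By Lemma \ref{root}, each node $(m)$ can be declared final or active.

Assume that $t$ has a state. For $\varepsilon\in 2$, choose an edge $w^\varepsilon$ serving $A^\varepsilon_t=O\times\{i\}$, namely the edge of $t$ if $t$ is final. There is a walk with $2-i$ edges from a point of $O$ to $w^\varepsilon_0$. We send the path $(t,\varepsilon)$ onto this walk, and put $\varphi(\langle te_\varepsilon\rangle):=w^\varepsilon_0$. We then define $\varphi$ on $\{t\}\times W$ and at the points $[te_\varepsilon]$, and give states to the successors of $t$.\medskip

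\noindent\emph{Case 1: $t$ is final, with $w$.} We send all these points to $w_{\tau(t)}$. The new regions are served by $w$, and all the successors are declared final with $w$.\medskip

\noindent\emph{Case 2: $t$ is stationary, with $\rho$ and $x$.} We send all these points to $x$. The new regions contain $(x,\tau(t))$, and so are $\sim_{\cP_0}$-related to it. We can thus declare the successors by inner letters stationary with $\rho$ and $x$. The pair of regions of $te_\varepsilon$ is in $\cP^{1-\tau(t)}_\rho=\cP^{\tau(te_\varepsilon)}_\rho$. We declare this node final, or active with a rank less than $\rho$.\medskip

\noindent\emph{Case 3: $t$ is active, with $\rho$.} We put $\varphi([te_\varepsilon]):=w^\varepsilon_{\tau(t)}$, and declare $te_\varepsilon$ final with $w^\varepsilon$. Let $C,a,b$ witness that $(A^0_t,A^1_t)\in\mathcal{S}_{\tau(t)}(\cP_\rho)$, and let $\theta:W\rightarrow C$ be given by Lemma \ref{univ}(b) applied to $\sim_{\cP_\rho}$. We let $\varphi(t,z)$ be the first coordinate of $\theta(z)$.

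Let $t'$ be $t$ followed by an inner letter $((\lambda^0,\lambda^1),m)$. Put $p^\varepsilon:=\theta(\lambda^\varepsilon)$ if $\lambda^\varepsilon\in W$, and $p^\varepsilon:=A^\varepsilon_t$ otherwise. Then $A^\varepsilon_{t'}$ contains $p^\varepsilon$, and $p^0\sim_{\cP_\rho}p^1$. By $(*)$, $p^0\sim_{\cP^i_\rho}p^1$ for some $i$. If $i=\tau(t)$, then we declare $t'$ final, or active with a rank less than $\rho$. Assume that $i=1-\tau(t)$. One of $p^0,p^1$ is a point $(x,\tau(t))$. One region of $t'$ contains this point, and the other is $\sim_{\cP^i_\rho}$-related to it. We declare $t'$ stationary with $\rho$ and $x$.\medskip

It remains to define $\varphi$ on the branches. Along a branch, the ranks of the active nodes strictly decrease, so that there are finitely many active nodes. A branch in $\Omega_t$ therefore has a final or stationary initial segment extending $t$, and $\varphi$ is constant on the nodes of $\Omega_t$ properly extending this segment. A node ending with an exit letter is never stationary. So a branch in $\Omega$ has a final initial segment, and $\varphi$ is constant on the nodes of $\Omega$ properly extending it. We extend $\varphi$ by these constant values.

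Then $\varphi$ is continuous on $Y$. A vertex placed at $(y,m)$ is sent within $2^{-m}$ of $\varphi(y)$, so that $\varphi$ is continuous on $\mathbb{X}$. It sends edges to edges by construction.\qed

\section{Compact test graphs and subshifts}

\emph{Notation.} Let $r\in(0,1)$ be irrational. For $\theta\in\mathbb{R}$, define $x_\theta\in 2^\mathbb{Z}$ by
$$x_\theta(n):=\lfloor\theta+(n+1)r\rfloor-\lfloor\theta+nr\rfloor.$$
The shift $\sigma$ sends $x_\theta$ to $x_{\theta+r}$, and the closure $\Sigma_r$ of $\{x_\theta\mid\theta\in\mathbb{R}\}$ is a Sturmian subshift. Each $x\in\Sigma_r$ satisfies $|\sum_{0\leq n<N}x(n)-Nr|\leq 1$ for all $N$. So $\Sigma_r$ has no periodic point, and an element of $\Sigma_r$ cannot agree on $\omega$ with an element of $\Sigma_{r'}$ if $r'\neq r$. We put
$$G_r:=\{(x,\sigma^j(x))\mid x\in\Sigma_r\wedge 0<|j|<k\}.$$
Each edge of $G_r$ belongs to a clique of size $k$.\medskip

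\pf{Proof of Theorem \ref{cpct}} (a) Any $k$ consecutive points of an orbit form a clique, so that a $k$-coloring $c$ satisfies $c\circ\sigma^k=c$. If $c$ is continuous, then $\theta\mapsto c(x_\theta)$ is right-continuous, with periods $1$ and $kr$. It is therefore constant, although $x_\theta$ and $x_{\theta+r}$ are adjacent.\medskip

\noindent (b) Let $H$ be a graph on a MC space $Y$, with continuous homomorphisms $\varphi_r$ into $(\Sigma_r,G_r)$ for uncountably many $r$'s. The graphs of the maps $\sigma^j$ on $\Sigma_r$ are closed and pairwise disjoint. So there is a continuous map $j_r:\overline{H}\rightarrow\{j\mid 0<|j|<k\}$ with $\varphi_r(y')=\sigma^{j_r(y,y')}(\varphi_r(y))$.

A MC space has only countably many continuous maps into a finite set. This gives $r\neq r'$ such that $j_r=j_{r'}$, and $\varphi_r(y)(n)=\varphi_{r'}(y)(n)$ for all $y\in Y$ and $0\leq n<k$. Let $h(y)$ be the least $n\geq 0$ with $\varphi_r(y)(n)\neq\varphi_{r'}(y)(n)$. The map $h$ is well defined, continuous, and at least $k$. If $(y,y')\in H$, then we may assume by symmetry that $j:=j_r(y,y')>0$, and we get $h(y')=h(y)-j$. Thus $h\bmod k$ is a continuous $k$-coloring of $H$.\qed

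\section{Graphs with few common lower bounds}

In this section, we prove Theorem \ref{fam} for $\xi=1$, and prepare the general case. Each of our graphs will consist of a clique and of a sequence of levels. A level cannot be colored in agreement with the clique, but the product of levels of two different graphs can.\medskip

\noindent\emph{Notation.} A \emph{word} is a partial function from $\omega$ into $2$, seen as a point of $\{0,1,\bot\}^\omega$. The elements of its domain are its \emph{times}, and its values $u_0,u_1,\ldots$, listed by increasing time, are its \emph{digits}. Let $U$ be the set of nonempty finite words. If the digits of $u\in U$ are not all equal, then they end with $(1-\varepsilon)\varepsilon\cdots\varepsilon$, with at least one $\varepsilon$. The word obtained by erasing these final digits, including the digit $1-\varepsilon$, is the \emph{stem} of $u$.

The set $V$ of \emph{vertices} consists of points $o_i$, for $i<k$, and of the tuples $(n,u,i,\eta)\in\omega\times U\times k\times 2$. The graph $G$ joins $o_i$ to $o_{i'}$, and $(n,u,i,\eta)$ to $(n,u,i',\eta')$, whenever $i\neq i'$. Each vertex and each edge belongs to a clique of size $k$. We define independent sets by
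$$\begin{array}{ll}
F_i:=\{o_i\}\cup\{(n,u,0,1)\in V\mid\mbox{all the digits of }u\mbox{ are }i\} & \mbox{if }i<2,\\[2pt]
F_i:=\{o_i\}\cup\{(n,u,i',\eta)\in V\mid i'=i\} & \mbox{if }2\leq i<k.
\end{array}$$

Fix $g:2^\omega\rightarrow 2$. The space $X_g$ consists of $V$ and of the pairs $(n,s)$, where $n\in\omega$ and $s$ is any word. These pairs have no neighbor. The \emph{side} of $(n,u,i,\eta)$ is $i$. The side of $(n,s)$ is the parity of the number of digits of $s$ if $s$ is finite, and $g((s_j)_{j\in\omega})$ if $s$ is infinite. The tuples $(n,u,i,\eta)$ are isolated. The other points have the following basic neighborhoods, indexed by $N\in\omega$.\smallskip

\noindent - For $o_i$: this point, and the tuples of $F_i$ with first coordinate at least $N$.\smallskip

\noindent - For $(n,s)$ of side $i$, with $s$ finite: this point, and the $(n,u,i,1)$'s such that $u$ has stem $s$ and agrees with $s$ before time $N$.\smallskip

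\noindent - For $(n,s)$ of side $i$, with $s$ infinite: the $(n,s')$'s of side $i$ with $s'$ infinite, and the $(n,u,i,0)$'s, such that $s'$ and $u$ agree with $s$ before time $N$.\smallskip

The space $X_g$ is a countable sum of three kinds of spaces. There are a discrete space, and countable 0DP spaces with one non-isolated point. The third kind consists of copies of $U\cup\{s\mbox{ infinite}\mid g((s_j)_j)=i\}$, seen in the 0DP space obtained from $\{0,1,\bot\}^\omega$ by making the points of $U$ isolated. So $X_g$ is a 0DMS space. If $g$ is the characteristic function of a singleton, then these last sets are $G_\delta$ and $X_g$ is Polish.

The \emph{level} $X^n_g$ is the set of points with first coordinate $n$. It is clopen and invariant, and the side is locally constant on it. The \emph{blocks} of $X_g$ are the sets $F_i$ and $R_n:=X^n_g\setminus\bigcup_iF_i$. They form a clopen partition of $X_g$, and we give them the same names for all $g$.

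\begin{lem}\label{Xg} There is no $k$-coloring $c$ of $(V,G)$ which is eventually constant on each sequence of vertices converging in $X_g$. In particular, $(X_g,G)$ has no continuous $k$-coloring.\end{lem}

\pf{Proof} Assume that $c$ exists. Then each point of $X_g$ has a neighborhood whose vertices all have the same color. We may assume that $c(o_i)=i$, and we fix $n$ such that $c=i$ on $F_i\cap X^n_g$ for each $i<k$. The vertices of this level with side $0$ or $1$ can then only have the colors $0$ and $1$. This gives $h:U\rightarrow 2$ with $c(n,u,i,\eta)=i+h(u)\bmod 2$ for $i<2$. Moreover, $h(u)=\varepsilon$ if all the digits of $u$ are $\varepsilon$.

Call a finite word $s$ \emph{good} if there is $N$, larger than its times, such that, for both $\varepsilon\in 2$, $h$ has value $\varepsilon$ on each word obtained from $s$ by adding finitely many digits $\varepsilon$, at least one, at times $\geq N$. The empty word is good. Let $s$ be good. Increasing $N$, we may assume that $h$ has a constant value $\delta$ on the words with stem $s$ agreeing with $s$ before time $N$. Let $s'$ be $s$ with the digit $1-\delta$ added at time $N$. Adding digits $1-\delta$ to $s'$ gives the value $1-\delta$, since $s$ is good. Adding digits $\delta$ gives a word with stem $s$, and thus the value $\delta$. So $s'$ is good.

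Iterating, we get an infinite word $s$ such that $h$ takes both values on words arbitrarily close to $s$. This contradicts our assumption at the point $(n,s)$.\qed

\begin{lem}\label{pair} Let $g\neq g'$ and $n\in\omega$. Then the product of the levels $X^n_g$ and $X^n_{g'}$ has a continuous $k$-coloring with value $i$ at each point of $F_i\times F_i$ in its domain, for all $i<k$.\end{lem}

\pf{Proof} Fix $\gamma\in 2^\omega$ with $g(\gamma)\neq g'(\gamma)$. Given $p\in X^n_g$ and $p'\in X^n_{g'}$, we \emph{scan} $(p,p')$ by reading the digits of the words of $p$ and $p'$ by increasing time, that of $p$ first in case of a tie. When we read the digit of index $j$ of one of the words, we stop and output this digit if\smallskip

\noindent (i) it is not $\gamma(j)$, or\smallskip

\noindent (ii) fewer than $j$ digits of the other word have been read, or\smallskip

\noindent (iii) the word is that of a vertex, and this is its last digit.\smallskip

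\noindent The scan of a pair of vertices always stops, and depends only on their words. For vertices $v,v'$ with sides $i,i'$, we put
$$c(v,v'):=\left\{\begin{array}{ll}i & \mbox{if the output is }0,\\ \overline{i'} & \mbox{if the output is }1,\end{array}\right.$$
where $i\mapsto\overline{i}$ is the transposition of $0$ and $1$. Adjacent pairs have the same words, and different sides in each coordinate, so that $c$ is a coloring. On $F_i\times F_i$ with $i<2$, the output is $i$ and both sides are $0$, so that $c=i$. If $i\geq 2$, then $c=i$ on $F_i\times F_i$ whatever the output.

The pairs of vertices are dense. So it is enough to see that each $(p,p')$ has a neighborhood on which $c$ is constant. We take the neighborhoods small enough for the sides to be constant.

If $p$ is not a vertex, then the word of a vertex close to $p$ agrees with that of $p$ up to any prescribed time, and has a later digit. So if the scan of $(p,p')$ stops, then the pairs of vertices close to $(p,p')$ have the same output, and we are done.

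Assume that it does not stop. By (iii), $p=(n,s)$ and $p'=(n,s')$ are not vertices. By (i), the digits of $s$ and $s'$ follow $\gamma$. By (ii), one of the following holds.\smallskip

\noindent - Both words are infinite, or they are finite and their numbers of digits differ by one. Then the sides $i,i'$ of $p,p'$ are $0$ and $1$ in some order (in the infinite case, because $g(\gamma)\neq g'(\gamma)$). Thus $i=\overline{i'}$, and $c=i$ near $(p,p')$ whatever the output.\smallskip

\noindent - Both words have $j$ digits, for some $j\in\omega$. Near $(p,p')$, the words of the vertices are obtained from $s$ and $s'$ by adding digits $(1-\varepsilon)\varepsilon\cdots\varepsilon$ and $(1-\varepsilon')\varepsilon'\cdots\varepsilon'$, after all the times of $s$ and $s'$. The scan goes through $s$ and $s'$. A digit of index $j$ can stop it only because of (i), and then the output is $1-\gamma(j)$. If the scan stops at a later digit of a word, then the digit of index $j$ of this word was $\gamma(j)$, so that the output is $1-\gamma(j)$ again. Thus $c$ is constant near $(p,p')$.\qed

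In the next lemma, $*$ is an additional isolated point with no neighbor, which belongs to no block and to no level. It will be needed to get compact spaces when $\xi\geq 2$.

\begin{lem}\label{key} Let $H$ be a graph on a MS space $Y$. Assume that, for uncountably many $g$'s, there is a $\Sx$-measurable homomorphism $\varphi_g$ from $(Y,H)$ into $(X_g\oplus\{*\},G)$ under which the preimage of each block is open. Then $(Y,H)$ has a $\Dx$-measurable $k$-coloring.\end{lem}

\pf{Proof} Fix a countable basis for the topology of $Y$. Let $\Theta(g)$ be the set of pairs $(O,F)$, where $O$ is a basic open set and $F$ is the name of a block with $\varphi_g[O]\subseteq F$. There are countably many finite sets of such pairs. So we can choose $g$ in such a way that each finite subset of $\Theta(g)$ is contained in $\Theta(g')$ for some $g'\neq g$. This gives a sequence of maps $g_j\neq g$ such that each element of $\Theta(g)$ is in $\Theta(g_j)$ for all large $j$. We write $\varphi:=\varphi_g$ and $\varphi_j:=\varphi_{g_j}$.

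For $n\leq j$, let $D_{n,j}$ be the set of $y\in Y$ such that $\varphi(y)\in X^n_g$ and $j$ is the least integer $\geq n$ with $\varphi_j(y)\in X^n_{g_j}$. These sets are $\Dx$, pairwise disjoint and $H$-invariant, since the levels are clopen and invariant. On $D_{n,j}$, we put
$$c(y):=c_{n,j}(\varphi(y),\varphi_j(y)),$$
where $c_{n,j}$ is given by Lemma \ref{pair} applied to $g,g_j,n$. If $\varphi(y)\in R_n$, then $\varphi_j(y)\in R_n$ for large $j$, so that $y$ is in some $D_{n,j}$. Any other point $y$ is thus sent by $\varphi$ into some $F_i$, and we put $c(y):=i$, or to $*$, and we put $c(y):=0$. As the $F_i$'s are independent, $c$ is a $k$-coloring of $H$. It is $\Sx$-measurable on each $D_{n,j}$.

The space $Y$ is covered by the $\Dx$ set $\varphi^{-1}(*)$ and the countably many open sets $O$ with $(O,F)\in\Theta(g)$ for some $F$. Fix such a pair, and $N$ such that $\varphi_j[O]\subseteq F$ for $j\geq N$. If $F=R_n$, then $O$ is covered by the $D_{n,j}$'s with $j\leq\max(n,N)$. If $F=F_i$, then $c=i$ on $O\cap D_{n,j}$ whenever $j\geq N$, by Lemma \ref{pair}. So $c=i$ on $O$, outside the finitely many $D_{n,j}$'s with $n\leq j<N$. In both cases, $c$ is $\Sx$-measurable on $O$. It is thus $\Sx$-measurable on $Y$, and $\Dx$-measurable since $k$ is finite.\qed

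\pf{Proof of Theorem \ref{fam} for $\xi=1$} Take $(Z_g,H_g):=(X_g,G)$, and apply Lemmas \ref{Xg} and \ref{key}.\qed

\section{The higher Borel classes}

In this section, $\xi\geq 2$.

\begin{lem}\label{ell} There is $\ell:2^\omega\rightarrow\omega+1$ such that $\ell^{-1}(m)$ is $\Dx$ for each $m\in\omega$, and no $\Dx$ set separates $\ell^{-1}(M_0)$ from $\ell^{-1}(M_1)$ if $M_0,M_1\subseteq\omega$ are infinite and disjoint.\end{lem}

\pf{Proof} Choose ordinals $1\leq\eta_0\leq\eta_1\leq\cdots<\xi$ such that each $\eta<\xi$ is at most some $\eta_m$, and ${\bf\Pi}^0_{\eta_m}$-complete sets $C_m\subseteq 2^\omega$. We identify $2^\omega$ with $(2^\omega)^\omega$. Let $\ell((t_m)_m)$ be the least $m$ with $t_m\in C_m$, and $\omega$ if there is none. The first assertion is clear.

There are disjoint $\Sx$ sets $A_0,A_1\subseteq 2^\omega$ which no $\Dx$ set separates (see [K, 22.C]). Write $A_i=\bigcup_{m\in M_i}E_m$ with $E_m\in{\bf\Pi}^0_{\eta_m}$, and put $E_m:=\emptyset$ if $m\notin M_0\cup M_1$. Choose continuous maps $h_m$ with $E_m=h_m^{-1}(C_m)$. Then $(h_m)_m$ is a continuous map sending $A_i$ into $\ell^{-1}(M_i)$, which gives the second assertion.\qed

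\pf{Proof of Theorem \ref{fam} for $\xi\geq 2$} Fix $g$. For each block $F$ of $X_g$, let $\mathcal{C}_F$ be the 0DMS space of continuous maps from $\omega+1$ into $F$, with the uniform topology. We choose a 0DMS space $T_F$ and a ${\bf\Sigma}^0_2$-measurable surjection $r_F:T_F\rightarrow\mathcal{C}_F$.

If $X_g$ is Polish, then so is $\mathcal{C}_F$, and we take $T_F:=2^\omega$. This is possible since $\mathcal{C}_F$ is a continuous image of $\omega^\omega$, and since $(2^\omega)^\omega$ is sent onto $\omega^\omega$ by the ${\bf\Sigma}^0_2$-measurable map giving the position of the first $1$ in each coordinate ($0$ if there is none). Otherwise, we take $T_F:=\mathcal{C}_F$ and the identity.

Let $Z_g$ be the sum of the spaces $T_F\times 2^\omega$, together with a point $*$ whose basic neighborhoods omit finitely many summands. This is a 0DMS space, which is compact if $X_g$ is Polish. So (c) holds. We define a surjection $\pi:Z_g\rightarrow X_g\oplus\{*\}$ by $\pi(*):=*$ and
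$$\pi(z,t):=r_F(z)(\ell(t))\quad\mbox{if }(z,t)\in T_F\times 2^\omega.$$
The preimage of each block is open. If $O\subseteq F$ is open, then $\pi^{-1}(O)$ is the union, over $m\in\omega$, of the sets
$$\{z\mid r_F(z)(m)\in O\}\times\{\ell=m\}\quad\mbox{and}\quad\{z\mid\forall m'\in[m,\omega]~~r_F(z)(m')\in O\}\times\{\ell\geq m\}.$$
So $\pi$ is $\Sx$-measurable. The graph $H_g:=(\pi\times\pi)^{-1}(G)$ is Borel since $G$ is countable. Composing with $\pi$ and applying Lemma \ref{key}, we get (b).

For (a), let $c$ be a $\Dx$-measurable $k$-coloring of $H_g$. Each $v\in V$ belongs to a clique of size $k$, so that $c$ has a constant value $c'(v)$ on $\pi^{-1}(v)$. The map $c'$ is a $k$-coloring of $(V,G)$. Let $(v_m)$ be a sequence of vertices converging in $X_g$. Dropping finitely many terms, we may assume that it lies in the block $F$ of its limit. There is $z\in T_F$ with $r_F(z)(m)=v_m$ for each $m\in\omega$. The map $t\mapsto c(z,t)$ is $\Dx$-measurable, and equal to $c'(v_m)$ on $\ell^{-1}(m)$. By Lemma \ref{ell}, two different colors cannot both occur infinitely often in $(c'(v_m))_m$. This sequence is therefore eventually constant, which contradicts Lemma \ref{Xg}.\qed

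\section{The size of the bases}

\pf{Proof of Corollary \ref{size}} Each element of a basis is below only countably many of the graphs given by Theorem \ref{fam}, or by Theorem \ref{cpct} in the case of compact spaces with $\xi=1$. This gives the lower bounds.

Up to isomorphism, there are at most $2^{\aleph_0}$ analytic graphs on analytic spaces, and at most $2^{2^{\aleph_0}}$ graphs on MS spaces. This gives the upper bounds. For arbitrary graphs and $\xi=1$, note that a graph $G$ has the same continuous colorings as any countable symmetric dense subset of $G$.\qed

\pf{Proof of Theorem \ref{range}} The first assertion follows from Theorem \ref{main}. By the previous proof, the countable graphs on $X$ with no continuous 2-coloring always form a test family, of size at most $2^{\aleph_0}$.

Assume that $X$ is not $\sigma$-compact. By Hurewicz's theorem, it contains a closed copy of $\omega^\omega$, and thus of any 0DP space [K, 7.8 and 7.10]. We take $k=2$, and transfer to $X$ each of the continuum many graphs $(X_g,G)$ with $X_g$ Polish. The resulting graph has no continuous 2-coloring. It is below $(X_g,G)$, since the nonempty closed subsets of $X$ are retracts of $X$ [K, 7.3]. By Lemma \ref{key}, each member of a test family is below only countably many of these graphs.\qed

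\pf{Proof of Theorem \ref{nomin}} Consider the products of $(X,G)$ with the graphs $(\Sigma_r,G_r)$ in the compact case, with the graphs of Section 6 on Polish spaces $X_g$ in the Polish case, and with all the graphs of Section 6 in the last case. By Lemmas \ref{crit} and \ref{prod}, these products are in $\mathfrak{C}$. They are below $(X,G)$. By Theorem \ref{cpct} and Lemma \ref{key}, each element of $\mathfrak{C}$ is below only countably many of them. This gives the lower bounds.

In particular, $(X,G)$ is not below all these products, so that it is not minimal. Finally, the elements of an antichain basis would be minimal.\qed

\noindent\emph{Remark.} The word ``uncountably'' cannot be replaced with ``infinitely'' in Theorem \ref{cpct}, or in Theorem \ref{fam} for $\xi=1$. Indeed, take a sequence of our graphs, with $k$-critical points $x_n$, and assume that their product has a continuous $k$-coloring $c$. By Lemma \ref{prod} and induction on $N$, $c(x_0,\ldots,x_{N-1},\cdot)$ is a coloring of the product of the remaining factors, which has an edge. By continuity of $c$ at $(x_n)_n$, this map is constant for large $N$, which is absurd.

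\section{A summary and two questions}

The following table describes the quasi-order $\preceq_c$ on the graphs with no continuous 2-coloring. Its first three lines are the entries left open in [L, Section 15], and they hold for any finite number $k\geq 2$ of colors.\medskip

\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & 0DMC & 0DP & 0DMS\\
\hline
least size of a basis & $2^{\aleph_0}$ & $2^{\aleph_0}$ & $2^{2^{\aleph_0}}$\\
minimal elements & none & none & none\\
antichain basis & none & none & none\\
least number of test graphs on MS spaces & $1$ & $2^{\aleph_0}$ & $2^{2^{\aleph_0}}$\\
\hline
\end{tabular}
\end{center}

Theorem \ref{main} does not extend to all numbers of colors. Indeed, by [S], for infinitely many $k$'s there are two finite graphs with no $k$-coloring whose product has one, and any graph below both is below the product. We did not settle the following questions.\medskip

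\noindent\emph{Question 1.} Is there a single test graph for the continuous 3-colorings of graphs on 0DMC spaces?\medskip

\noindent\emph{Question 2.} If $\xi\geq 2$, do the classes of Corollary \ref{size} have $\preceq_c$-minimal elements?

\section{References}

\noindent [Br-Y]\ \ M. de Brecht and A. Yamamoto, $\Sigma^0_\alpha$-admissible representations, in \emph{Computability and Complexity in Analysis (CCA 2009)}

\noindent [B-E-Lo]\ \ S. A. Burr, P. Erd\H{o}s and L. Lov\'asz, On graphs of Ramsey type, \emph{Ars Combin.} 1 (1976), 167-190

\noindent [C-M-Sc-V]\ \ R. Carroy, B. D. Miller, D. Schrittesser and Z. Vidny\'anszky, Minimal definable graphs of definable chromatic number at least three, \emph{Forum Math. Sigma} 9 (2021), e7

\noindent [G-L-T-Z]\ \ N. Greenberg, D. Lecomte, D. Turetsky and M. Zelen\'y, Topology, forcing, and graph colourings, \emph{arXiv:2604.05554}

\noindent [Gr-Lo]\ \ D. Greenwell and L. Lov\'asz, Applications of product colouring, \emph{Acta Math. Acad. Sci. Hungar.} 25 (1974), 335-340

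\noindent [I-N]\ \ A. Illanes and S. B. Nadler, Jr., \emph{Hyperspaces: Fundamentals and Recent Advances}, Marcel Dekker, 1999

\noindent [K]\ \ A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer-Verlag, 1995

\noindent [K-S-T]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, Borel chromatic numbers, \emph{Adv. Math.} 141 (1999), 1-44

\noindent [L]\ \ D. Lecomte, Continuous 2-colorings and topological dynamics, \emph{Dissertationes Math.}, \emph{arXiv:2307.00851}

\noindent [L-Z]\ \ D. Lecomte and M. Zelen\'y, Baire-class $\xi$ colorings: the first three levels, \emph{Trans. Amer. Math. Soc.} 366 (2014), 2345-2373

\noindent [Mi]\ \ E. Michael, Selected selection theorems, \emph{Amer. Math. Monthly} 63 (1956), 233-238

\noindent [R-L-Z]\ \ N. de Rancourt, D. Lecomte and M. Zelen\'y, Continuous colorings on compact spaces, \emph{arXiv:2509.18680}

\noindent [S]\ \ Y. Shitov, Counterexamples to Hedetniemi's conjecture, \emph{Ann. of Math.} 190 (2019), 663-667

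\noindent [T-V]\ \ S. Todor\v cevi\'c and Z. Vidny\'anszky, A complexity problem for Borel graphs, \emph{Invent. Math.} 226 (2021), 225-249

\noindent [W]\ \ Z. Waraszkiewicz, Sur un probl\`eme de M. H. Hahn, \emph{Fund. Math.} 22 (1934), 180-205

\end{document}
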